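# TALAGRAND'S INEQUALITY AND GEOMETRIC INFLUENCES BY DUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give short proofs of the two main theorems of D. Cordero-Erausquin and M. Ledoux on hypercontractive measures: Talagrand's inequality for Markov semigroups, and its $L^1$ version for geometric influences. Each follows from one truncation and one application of the logarithmic Sobolev inequality to a dual function. Neither proof uses a hypercontractive estimate or interpolation of norms, and the second uses no semigroup.*

## 1. Introduction

Let $\mu$ be the uniform measure on $\{-1,+1\}^N$, and let $D_if$ be the increment of a function $f$ when the $i$-th coordinate changes sign. Talagrand's inequality [T] states that

$$
\mathrm{Var}_\mu(f)\le C\sum_{i=1}^N\frac{\|D_if\|_2^2}{1+\log\big(\|D_if\|_2/\|D_if\|_1\big)} \tag{1}
$$

with $C$ numerical. On indicator functions, it gives the theorem of J. Kahn, G. Kalai and N. Linial [K-K-L] on influences.

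D. Cordero-Erausquin and M. Ledoux [CE-L] proved two general theorems of this type. Their Theorem 1 extends (1) to every hypercontractive semigroup whose Dirichlet form splits along directions commuting with the semigroup (see also [OD-W] for graphs). Their Theorem 6 concerns products of hypercontractive measures on Euclidean spaces with curvature bounded below. It asserts that, when $|f|\le1$,

$$
\mathrm{Var}_\mu(f)\le C\sum_{i=1}^N\frac{\|\nabla_if\|_1\big(1+\|\nabla_if\|_1\big)}{\big[1+\log^+(1/\|\nabla_if\|_1)\big]^{1/2}}, \tag{2}
$$

with $C$ independent of $N$. This contains the Gaussian bound of N. Keller, E. Mossel and A. Sen [K-M-S] on geometric influences.

The shortest proofs of these theorems known to us are still those of [CE-L], whose scheme also underlies the recent extensions [C-C-Z], [H-L]. One applies hypercontractivity at each time $t$, interpolates the resulting $L^{p(t)}$-norm, and estimates an integral in $t$. For (2), two further results on diffusion semigroups are needed: the pointwise commutation $|\nabla P_tf|\le e^{\kappa t}P_t|\nabla f|$, and the short-time bound $|\nabla P_tf|\le t^{-1/2}\|f\|_\infty$. There are also arguments that start from the logarithmic Sobolev inequality. Those of [Ros], [F-S] use martingale increments on a product space and give a variant of (1) with one logarithm common to all coordinates. That of [K-K-K-M-S] uses random restrictions of Boolean functions.

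This note proves both theorems, under their original hypotheses, from a single observation: a function of bounded energy has little mass on a small set. We pair the derivatives of $f$ with dual functions and apply this observation to the latter. For (1), the small set is where the derivative of $f$ is large, and the Cauchy–Schwarz inequality concludes. For (2), it is where the dual function is large, and an integration by parts concludes. Hypercontractivity, interpolation and the estimates of time integrals all disappear, as do the two gradient bounds behind (2).

The ingredients have a history. That Talagrand's inequality is in some sense dual to the logarithmic Sobolev inequality was emphasized by S. Bobkov and C. Houdré [B-H]; see the discussion in [L], and [V] for a converse implication. Bounding a variance by dual Sobolev norms of derivatives belongs to Hörmander's $L^2$ method, as developed in [H-S], [CE-F-M], [Kl], [B-K]. Lemma 1 below is the classical entropy inequality. What we add is the way these are combined, and in particular the truncation of Section 3, which lets the $L^2$ method reach $L^1$-norms.

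Section 2 treats the general form of (1), and Section 3 treats (2). We end this introduction with the setting common to both.

Let $(P_t)_{t\ge0}$ be a Markov semigroup, reversible with respect to a probability measure $\mu$ on $X$, with generator $\mathrm L$ and Dirichlet form $\mathcal E$. The norms $\|\cdot\|_p$ and the scalar product $\langle\cdot,\cdot\rangle$ refer to $\mu$. As in [CE-L], we call $(\mathrm L,\mu)$ *hypercontractive with constant* $\rho>0$ if, for all $h$ in the Dirichlet domain,

$$
\rho\int_X h^2\log\frac{h^2}{\|h\|_2^2}\,d\mu\le 2\,\mathcal E(h,h). \tag{3}
$$

The name comes from Gross's equivalence theorem [G], which we shall not need. We use two elementary properties of (3), for which see [B-G-L, Chapter 5]. It passes to products, with the smallest of the constants of the factors. It also implies $\rho\,\mathrm{Var}_\mu(h)\le\mathcal E(h,h)$, so that the spectrum of $-\mathrm L$ on mean zero functions lies in $[\rho,\infty)$.

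**Lemma 1.** *Assume (3), and let $w\ge0$ satisfy $\int_Xe^w d\mu\le e$. Then, for every $h$ in the Dirichlet domain,*

$$
\rho\int_Xw\,h^2\,d\mu\le2\,\mathcal E(h,h)+\rho\,\|h\|_2^2 .
$$

*This applies to $w=\ell\,\mathbf 1_A$ whenever $\ell\ge0$ and $\mu(A)\le e^{-\ell}$.*

*Proof.* Let $\|h\|_2=1$. Jensen's inequality for the probability measure $h^2d\mu$ gives

$$
\int_Xh^2\log(e^w/h^2)\,d\mu\le\log\int_Xe^wd\mu\le1,
$$

and (3) concludes. For $w=\ell\,\mathbf 1_A$ we have $\int_Xe^wd\mu\le2$. ∎

## 2. Duality and Talagrand's inequality

The structural hypotheses are those of [CE-L]. We are given directions $\Gamma_1,\dots,\Gamma_N$, which associate to $f$ non-negative functions $\Gamma_i(f)$, and a constant $\kappa\in\mathbb R$, such that

$$
\mathcal E(f,f)=\sum_{i=1}^N\|\Gamma_i(f)\|_2^2,
\qquad
\Gamma_i(P_tf)\le e^{\kappa t}P_t\big(\Gamma_i(f)\big)\quad(t\ge0). \tag{4}
$$

For a linear direction commuting with $P_t$, one takes its absolute value. As usual, (4) is understood on a class of functions stable under the semigroup, and $f$ below belongs to this class. In all our inequalities, a vanishing derivative contributes $0$ and a derivative of infinite norm contributes $+\infty$.

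**Theorem 2.** *Let $(\mathrm L,\mu)$ be hypercontractive with constant $\rho>0$, and assume (4). Then, for $f\in L^2(\mu)$,*

$$
\mathrm{Var}_\mu(f)\le C(\rho,\kappa)\sum_{i=1}^N\frac{\|\Gamma_if\|_2^2}{1+\log\big(\|\Gamma_if\|_2/\|\Gamma_if\|_1\big)},
$$

*where $C(\rho,\kappa)=4\big[1+(1+\kappa/\rho)^+\big]/\rho$.*

Since $1+x\le e^x$, this contains Theorem 1 of [CE-L], whose constant is $4e^{(1+\kappa/\rho)^+}/\rho$.

*Proof.* Set $g_i=\Gamma_i(f)$, $a=(\kappa+\rho)^+$ and $R=(\rho-\mathrm L)^{-1}=2\int_0^\infty e^{-2\rho t}P_{2t}\,dt$. By (4),

$$
e^{-2at}\,\mathcal E(P_tf,P_tf)\le e^{-2\rho t}\sum_{i=1}^N\langle g_i,P_{2t}g_i\rangle .
$$

Integrate against $2\,dt$ on $(0,\infty)$. The left side gives $\int\frac{s}{s+a}\,d\nu(s)$, where $\nu$ is the spectral measure of $f-\int_Xf\,d\mu$ for $-\mathrm L$. This measure has mass $\mathrm{Var}_\mu(f)$ and is carried by $[\rho,\infty)$. Hence

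$$
\mathrm{Var}_\mu(f)\le\Big(1+\frac a\rho\Big)\sum_{i=1}^N\langle g_i,Rg_i\rangle . \tag{5}
$$

Now let $g\in L^2(\mu)$ be non-zero and let $h=Rg$, so that $\langle g,h\rangle=\mathcal E(h,h)+\rho\|h\|_2^2$. For $w$ as in Lemma 1, the lemma reads $\rho\int_X(1+w)h^2d\mu\le2\langle g,h\rangle$. By the Cauchy–Schwarz inequality,

$$
\langle g,h\rangle^2\le\frac2\rho\,\langle g,h\rangle\int_X\frac{g^2}{1+w}\,d\mu,
\qquad\text{that is,}\qquad
\langle g,Rg\rangle\le\frac2\rho\int_X\frac{g^2}{1+w}\,d\mu . \tag{6}
$$

Take $w=\ell\,\mathbf 1_A$ with $\ell=\log(\|g\|_2/\|g\|_1)$ and $A=\{|g|>\|g\|_2\}$. This is allowed, because $\mu(A)\le e^{-\ell}$ by Markov's inequality. The integral of $g^2$ outside $A$ is at most $\|g\|_2\|g\|_1=e^{-\ell}\|g\|_2^2$. Therefore

$$
\langle g,Rg\rangle\le\frac2\rho\Big(\frac1{1+\ell}+e^{-\ell}\Big)\|g\|_2^2\le\frac4\rho\cdot\frac{\|g\|_2^2}{1+\ell}. \tag{7}
$$

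Inserting (7) into (5) proves the theorem. ∎

Another choice of $w$ gives the Orlicz form of the inequality, which is (18) in [CE-L]. Let $\varphi:\mathbb R_+\to\mathbb R_+$ be convex, with $\varphi(0)=0$ and $\varphi(x)=x^2/\log(e+x)$ for $x\ge1$. Set $\|g\|_\varphi=\inf\{c>0;\int_X\varphi(|g|/c)\,d\mu\le1\}$. If $\int_X\varphi(|g|)\,d\mu\le1$, splitting at $|g|=1$ gives

$$
\int_X\frac{g^2}{\log(e+|g|)}\,d\mu\le2,\qquad\|g\|_1\le3 .
$$

Then $w=\log(e+|g|)-1$ satisfies $\int_Xe^wd\mu\le1+3/e\le e$, and (6) yields $\langle g,Rg\rangle\le4/\rho$. By homogeneity and (5),

$$
\mathrm{Var}_\mu(f)\le C(\rho,\kappa)\sum_{i=1}^N\|\Gamma_if\|_\varphi^2 .
$$

Corollaries 2 to 5 of [CE-L], on Cayley graphs, continuous products, the sphere and decompositions of the identity, are applications of the general theorem and follow as they do there.

On the discrete cube, even the step (5) reduces to an identity. Here $\mathrm L=\frac12\sum_iD_i$ and $\rho=1$. Write $f=\sum_S\hat f(S)\prod_{j\in S}x_j$, and let $\partial_if$ be the derivative of this polynomial, so that $|\partial_if|=\frac12|D_if|$. Then

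$$
\mathrm{Var}_\mu(f)=\sum_{i=1}^N\sum_{S\ni i}\frac{\hat f(S)^2}{|S|}=\sum_{i=1}^N\langle\partial_if,R\,\partial_if\rangle ,
$$

and (7) gives (1) with $C=1$.

## 3. Duality and geometric influences

Let now $\mu=\mu_1\otimes\cdots\otimes\mu_N$ on $X=\mathbb R^{n_1}\times\cdots\times\mathbb R^{n_N}$, where $d\mu_i=e^{-V_i}dx$ are probability measures with smooth potentials. Write $\nabla_i$ and $\mathrm L_i=\Delta_i-\nabla V_i\cdot\nabla_i$ for the gradient and the generator along the $i$-th factor. Thus $\mathrm L=\sum_i\mathrm L_i$ and $\mathcal E(h,h)=\int_X|\nabla h|^2d\mu$.

We shall test $f$ against $\mathrm Lu$ for $u\in C_c^\infty(X)$. This calls for two standard facts, which we recall with their proofs. The first is the integrated Bochner formula

$$
\langle\mathrm L_iu,\mathrm L_ju\rangle=\int_X|\nabla_j\nabla_iu|^2d\mu+\mathbf 1_{\{i=j\}}\int_XV_i''\,\nabla_iu\cdot\nabla_iu\,d\mu , \tag{8}
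$$

where matrices carry the Hilbert–Schmidt norm. It follows by integration by parts from $\nabla_i\mathrm L_ju=\mathrm L_j\nabla_iu-\mathbf 1_{\{i=j\}}V_i''\nabla_iu$.

The second is that the functions $\mathrm Lu$ are dense among the mean zero functions of $L^2(\mu)$ (cf. [CE-F-M, Lemma 3]). Indeed, a function $\psi\in L^2(\mu)$ orthogonal to all of them solves $\mathrm L\psi=0$, and is smooth by elliptic regularity. Then $\int_X|\nabla(\chi\psi)|^2d\mu=\int_X\psi^2|\nabla\chi|^2d\mu$ for every cut-off function $\chi$. Dilating $\chi$ shows that $\psi$ is constant.

**Theorem 3.** *Assume that each $\mu_i$ is hypercontractive with constant $\rho_i>0$, and that $V_i''\ge-\kappa$ for some $\kappa\ge0$. Set $\rho=\min_i\rho_i$. Then, for every smooth $f$ on $X$ with $|f|\le1$,*

$$
\mathrm{Var}_\mu(f)\le C'(\rho,\kappa)\sum_{i=1}^N\frac{\|\nabla_if\|_1}{\big[1+\log^+(1/\|\nabla_if\|_1)\big]^{1/2}},
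$$

*where $C'(\rho,\kappa)=12\,(1+\kappa+2\rho)/\rho^{3/2}$.*

This contains Theorem 6 of [CE-L], with a constant of the same order in $\rho$ and $\kappa$ as the one obtained there. The factor $1+\|\nabla_if\|_1$ of (2) does not appear. For the Gaussian measure, this sharper form can also be found in [H-L].

*Proof.* We may assume that all $b_i=\|\nabla_if\|_1$ are finite. Put

$$
\sigma=1+\rho,\qquad\Lambda(x)=\sigma+\rho\log^+(1/x),\qquad\delta_i=b_i/\sqrt{\Lambda(b_i)},
$$

with $\delta_i=0$ if $b_i=0$. On $(0,\infty)$, the function $\Lambda\ge1$ is non-increasing, and $x\Lambda(x)$ is strictly increasing.

Fix $u\in C_c^\infty(X)$. Let $h_i=|\nabla_iu|$, a Lipschitz function with compact support, and let

$$
B_i=\langle\mathrm L_iu,\mathrm Lu\rangle+(\kappa+\sigma)\|h_i\|_2^2 .
$$

Sum (8) over $j$. The terms with $j\neq i$ are non-negative, and $|\nabla h_i|\le|\nabla\nabla_iu|$ almost everywhere. Hence

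$$
\|\mathrm L_iu\|_2^2\le B_i,\qquad\mathcal E(h_i,h_i)+\sigma\|h_i\|_2^2\le B_i . \tag{9}
$$

The spectral gap gives $\rho\,\mathcal E(u,u)\le\|\mathrm Lu\|_2^2$. So, with $K=(1+\kappa+2\rho)/\rho$,

$$
\sum_{i=1}^NB_i=\|\mathrm Lu\|_2^2+(\kappa+\sigma)\,\mathcal E(u,u)\le K\,\|\mathrm Lu\|_2^2 . \tag{10}
$$

We claim that, for each $i$,

$$
\int_X\nabla_if\cdot\nabla_iu\,d\mu\le(2+\sqrt2)\sqrt{\delta_iB_i}\,. \tag{11}
$$

Drop the index from $b,\delta,h,B$. We may assume $b,B>0$, since otherwise the integral vanishes. We truncate $\nabla_iu$ at the level $\tau=\sqrt{2\delta B}/b$. Let $A=\{h>\tau\}$ and $p=\mu(A)$. If $p>0$, Lemma 1 with $w=\log(1/p)\mathbf 1_A$ and (9) give

$$
\tau^2p\,\Lambda(p)\le\Lambda(p)\int_Ah^2d\mu\le2\,\mathcal E(h,h)+(\rho+\sigma)\|h\|_2^2\le2B .
$$

Thus $p\Lambda(p)\le b^2/\delta=\delta\Lambda(b)\le\delta\Lambda(\delta)$, because $\delta\le b$. In all cases, therefore, $p\le\delta$.

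Let $\theta=1-\tau/\max(h,\tau)$. This Lipschitz function takes values in $[0,1]$ and vanishes outside $A$. It satisfies $(1-\theta)h\le\tau$, and $h|\nabla\theta|\le|\nabla h|\mathbf 1_A$ almost everywhere. Write $\nabla_iu=(1-\theta)\nabla_iu+\theta\nabla_iu$ and integrate the second part by parts. Since $|f|\le1$,

$$
\begin{aligned}
\int_X\nabla_if\cdot\nabla_iu\,d\mu
&\le\tau b-\int_Xf\,\big(\theta\,\mathrm L_iu+\nabla_i\theta\cdot\nabla_iu\big)\,d\mu\\
&\le\tau b+\int_A\big(|\mathrm L_iu|+|\nabla h|\big)\,d\mu
\ \le\ \sqrt{2\delta B}+2\sqrt{pB}.
\end{aligned}
$$

The last step is the Cauchy–Schwarz inequality together with (9). As $p\le\delta$, this proves (11).

Finally, sum (11) over $i$ and use the Cauchy–Schwarz inequality and (10). Since $(2+\sqrt2)^2\le12$,

$$
\langle f,-\mathrm Lu\rangle\le\Big(12K\sum_{i=1}^N\delta_i\Big)^{1/2}\|\mathrm Lu\|_2 .
$$

Letting $-\mathrm Lu$ tend to $f-\int_Xf\,d\mu$ in $L^2(\mu)$ gives $\mathrm{Var}_\mu(f)\le12K\sum_i\delta_i$. The theorem follows, because $\Lambda(x)\ge\rho\,[1+\log^+(1/x)]$. ∎

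The consequence for influences is drawn in the usual way.

**Corollary 4.** *Under the hypotheses of Theorem 3, let $v=\mathrm{Var}_\mu(f)>0$ and $C=\max\big(1,\sqrt2\,C'(\rho,\kappa)\big)$. Then*

$$
\max_{1\le i\le N}\|\nabla_if\|_1\ge\frac{v}{CN}\Big(\log\frac Nv\Big)^{1/2}.
$$

Indeed, this is clear if some $b_i\ge\sqrt{v/N}$. Otherwise $\log(1/b_i)\ge\frac12\log(N/v)$ for all $i$, and Theorem 3 applies. When $f$ approximates the indicator function of a set, one obtains the bound on geometric influences of [K-M-S] and [CE-L, Corollary 7]. For $N=1$ this is an isoperimetric inequality of Gaussian type, which was derived from (3) by semigroup methods in [B-L].

We close with the two other $L^1$ statements of [CE-L], their Theorem 8 and Proposition 9. Once (3) is known, the proof above needs the product structure only for (9) and (10), so it suffices to check these.

On the sphere $\mathbb S^{n-1}$, $n\ge2$, inequality (3) holds with $\rho=n-1$ [B-G-L]. The Laplacian is $\Delta=\sum_{i<j}D_{ij}^2$, where $D_{ij}=x_i\partial_j-x_j\partial_i$. Each $D=D_{ij}$ is antisymmetric, commutes with $\Delta$ and satisfies $|D\psi|\le|\nabla\psi|$. Consequently

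$$
\langle D^2u,\Delta u\rangle=\mathcal E(Du,Du)\ge\|D^2u\|_2^2 .
$$

Thus (9) and (10) hold with $\kappa=0$, and with $D$, $D^2$ in place of $\nabla_i$, $\mathrm L_i$. For smooth $f$ with $|f|\le1$, we obtain

$$
\mathrm{Var}_\mu(f)\le\frac{12\,(2n-1)}{(n-1)^{3/2}}\sum_{i<j}\frac{\|D_{ij}f\|_1}{\big[1+\log^+(1/\|D_{ij}f\|_1)\big]^{1/2}} .
$$

Let finally $\mu$ be the standard Gaussian measure on $\mathbb R^n$, for which $\rho=1$. Suppose that $\mathrm{Id}=\sum_{i=1}^mc_iQ_i$, where $c_i>0$ and $Q_i$ is the orthogonal projection onto a subspace $E_i$. Take $\nabla_i=Q_i\nabla$, and let $\mathrm L_i$ be the Ornstein–Uhlenbeck operator along $E_i$. Since $\mu$ is a product measure on $E_i\times E_i^\perp$, (9) holds with $\kappa=0$. Since $\mathrm L=\sum_ic_i\mathrm L_i$, (10) becomes $\sum_ic_iB_i\le3\|\mathrm Lu\|_2^2$. Summing (11) with the weights $c_i$ gives, for smooth $f$ with $|f|\le1$,

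$$
\mathrm{Var}_\mu(f)\le36\sum_{i=1}^mc_i\,\frac{\|Q_i\nabla f\|_1}{\big[1+\log^+(1/\|Q_i\nabla f\|_1)\big]^{1/2}} .
$$

## References

[B-G-L] D. Bakry, I. Gentil, M. Ledoux. Analysis and geometry of Markov diffusion operators. Grundlehren Math. Wiss. 348. Springer (2014).

[B-L] D. Bakry, M. Ledoux. Lévy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. Invent. Math. 123, 259–281 (1996).

[B-K] F. Barthe, B. Klartag. Spectral gaps, symmetries and log-concave perturbations. arXiv:1907.01823 (2019).

[B-H] S. Bobkov, C. Houdré. A converse Gaussian Poincaré-type inequality for convex functions. Statist. Probab. Lett. 44, 281–290 (1999).

[C-C-Z] Z. Chen, Z. Chen, X. Zhang. Discrete isoperimetric inequalities via curvature. arXiv:2609.24687 (2026).

[CE-F-M] D. Cordero-Erausquin, M. Fradelizi, B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. J. Funct. Anal. 214, 410–427 (2004).

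[CE-L] D. Cordero-Erausquin, M. Ledoux. Hypercontractive measures, Talagrand's inequality, and influences. Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, 169–189. Springer (2012). arXiv:1105.4533.

[F-S] D. Falik, A. Samorodnitsky. Edge-isoperimetric inequalities and influences. Combin. Probab. Comput. 16, 693–712 (2007).

[G] L. Gross. Logarithmic Sobolev inequalities. Amer. J. Math. 97, 1061–1083 (1975).

[H-L] G. Han, P. Li. High-order Talagrand and Eldan–Gross inequalities via Besov-type variance functionals. arXiv:2606.14876 (2026).

[H-S] B. Helffer, J. Sjöstrand. On the correlation for Kac-like models in the convex case. J. Statist. Phys. 74, 349–409 (1994).

[K-K-L] J. Kahn, G. Kalai, N. Linial. The influence of variables on Boolean functions. 29th Symposium on Foundations of Computer Science, 68–80 (1988).

[K-M-S] N. Keller, E. Mossel, A. Sen. Geometric influences. Ann. Probab. 40, 1135–1166 (2012).

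[K-K-K-M-S] E. Kelman, S. Khot, G. Kindler, D. Minzer, M. Safra. Theorems of KKL, Friedgut, and Talagrand via random restrictions and log-Sobolev inequality. 12th Innovations in Theoretical Computer Science Conference (2021).

[Kl] B. Klartag. A Berry-Esseen type inequality for convex bodies with an unconditional basis. Probab. Theory Related Fields 145, 1–33 (2009).

[L] M. Ledoux. Four Talagrand inequalities under the same umbrella. arXiv:1909.00363 (2019).

[OD-W] R. O'Donnell, K. Wimmer. KKL, Kruskal-Katona, and monotone nets. 50th Symposium on Foundations of Computer Science, 725–734 (2009).

[Ros] R. Rossignol. Threshold for monotone symmetric properties through a logarithmic Sobolev inequality. Ann. Probab. 34, 1707–1725 (2006).

[T] M. Talagrand. On Russo's approximate zero-one law. Ann. Probab. 22, 1576–1587 (1994).

[V] F. Völlering. Talagrand's inequality for interacting particle systems satisfying a log-Sobolev inequality. arXiv:1306.2868 (2013).
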